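\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\RR{\mathbb{R}}
\newcommand\spn{\operatorname{span}}

\title{A short proof that hyperbolic limit sets of tridiagonal competitive-cooperative systems are $1$-covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fang, Gyllenberg and Wang proved that a hyperbolic omega-limit set of a time-recurrent tridiagonal competitive-cooperative system is a $1$-cover of the hull. We give a short, self-contained proof that uses no Floquet theory, no invariant manifolds and no structure theory of limit sets. It suffices that the limit set contain one hyperbolic minimal set. Independently, we construct the Floquet bundles of linear systems and prove their exponential separation by a direct argument.
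\end{abstract}

\section{Introduction}

We are concerned with the long-time behavior of tridiagonal systems
\begin{equation}\label{sys}
\begin{split}
\dot x_1&=f_1(t,x_1,x_2),\\
\dot x_i&=f_i(t,x_{i-1},x_i,x_{i+1}),\qquad 1<i<n,\\
\dot x_n&=f_n(t,x_{n-1},x_n),
\end{split}
\end{equation}
with $n\ge2$. Throughout, $f$ is \emph{$C^1$-admissible}: both $f$ and $D_xf$ are bounded and uniformly continuous on $\RR\times K$ whenever $K\subset\RR^n$ is compact. Each pair of neighboring variables either competes or cooperates, in the sense that $\partial f_i/\partial x_{i+1}$ and $\partial f_{i+1}/\partial x_i$ have a common sign $\delta_i$ and are bounded away from zero. Replacing $x_i$ by $\delta_1\cdots\delta_{i-1}x_i$, as in Smith \cite{Smith}, makes all these signs positive and affects none of the conclusions below. So we suppose that, for some $\varepsilon_0>0$,
\begin{equation}\label{coop}
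\frac{\partial f_i}{\partial x_{i+1}}\ge\varepsilon_0,\qquad
\frac{\partial f_{i+1}}{\partial x_i}\ge\varepsilon_0
\qquad\text{on }\RR\times\RR^n,\quad 1\le i<n.
\end{equation}
Differences of solutions, as well as solutions of the variational equation, then satisfy linear systems
\begin{equation}\label{lin}
\dot z=A(t)z,\qquad a_{ij}(t)=0\ \text{ if }|i-j|>1,\qquad a_{ij}(t)\ge\varepsilon_0\ \text{ if }|i-j|=1.
\end{equation}

The number $\sigma$ of sign changes among the coordinates of a solution of \eqref{lin} cannot increase with time. This fact goes back to Schwarz \cite{Schwarz}; see \cite{MS} for its history. Smillie \cite{Smillie} and Smith \cite{Smith} used it to show that bounded solutions of \eqref{sys} approach an equilibrium in the autonomous case, and a periodic solution in the periodic case. For recurrent time dependence, Wang \cite{Wang} showed that minimal sets are almost $1$-covers of the hull $H(f)$, and that an $\omega$-limit set contains at most two of them. Zhou \cite{Zhou} has carried such results over to systems with nested invariant cones.

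Fang, Gyllenberg and Wang \cite{FGW} constructed exponentially separated Floquet bundles for \eqref{lin}, following Chow, Lu and Mallet-Paret \cite{CLM}. Their main result \cite[Theorem 4.5]{FGW} is that \emph{every hyperbolic $\omega$-limit set is a $1$-cover of $H(f)$}. Its proof is modeled on the work of Shen and Yi \cite{SY,SY2} on scalar parabolic equations. It identifies the Sacker--Sell bundles with sums of Floquet bundles, estimates $\sigma$ on local stable and unstable manifolds, intersects such manifolds at nearby points, and then goes through the cases allowed by Wang's theorems. The analogous result of Shen, Wang and Zhou \cite{SWZ} for parabolic equations on the circle also draws on invariant manifolds.

Our purpose is to prove this theorem with none of these tools. We use two observations. First, a bounded solution comes arbitrarily close to \emph{every} solution of the same equation that lies in its $\omega$-limit set. To see this, one looks at the times when its first coordinate is nearly extremal. Second, if a solution comes arbitrarily close, in forward time, to a solution in a hyperbolic minimal set, then their difference contracts whenever it is small, in the past as well as in the future. To see this, one rescales the difference at its successive minima. Together these facts show that the minimal set has one point in each fiber and that it is the whole limit set.

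We also give a direct proof of the linear theorem \cite[Theorem 3.3]{FGW}. A two-point boundary condition replaces the approximation by periodic systems, and a $2\times2$ determinant replaces the study of attractors of the projective flow. Another approach to exponential separation, through invariant cones of high rank, is due to Tere\v{s}\v{c}\'ak \cite{Ter}; see also Feng \cite{Feng}.

Several of our ingredients are known. Lemma \ref{sign} is the result of Schwarz and Smillie, and Lemma \ref{limit} is a normalized form of \cite[Lemma 2.5]{FGW}. Ordering solutions by one coordinate is familiar from \cite{Smith,SY2,Wang}, and rescaled differences occur in the proof of \cite[Theorem 4.9]{FGW}. The principle behind Lemma \ref{order}, that stable directions oscillate more than unstable ones, underlies the transversality theorems of Henry \cite{Henry}, Angenent \cite{Ang} and Fusco and Oliva \cite{FO}. We prove each of these in the form we need.

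Section \ref{s2} contains the two lemmas on sign changes, Section \ref{s3} the Floquet bundles, and Section \ref{s4} the main theorem. \emph{The proof of the main theorem consists of Sections \ref{s2} and \ref{s4} alone.}

\section{Sign Changes and Limit Solutions}\label{s2}

Given $x\in\RR^n$, replace its zero coordinates by nonzero numbers in all possible ways. Let $\sigma^-(x)$ and $\sigma^+(x)$ be the least and the greatest number of sign changes so obtained. Then
\begin{equation}\label{semi}
\sigma^-(x)\le\sigma^-(x')\le\sigma^+(x')\le\sigma^+(x)\qquad\text{for all $x'$ near $x$}.
\end{equation}
Let $\Lambda$ be the set where $\sigma^-=\sigma^+$, and write $\sigma$ for the common value. By \eqref{semi}, $\Lambda$ is open and $\sigma$ is locally constant on it. Changing the sign of the first coordinate changes the count by one, so
\begin{equation}\label{first}
x_1\ne0\qquad\text{for all }x\in\Lambda .
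\end{equation}

\begin{lemma}\label{sign}
Let $A$ be continuous on an interval $I$, and let $z$ be a nontrivial solution of \eqref{lin}. Then $\sigma^+(z(t))\le\sigma^-(z(s))$ for all $s<t$ in $I$.
\end{lemma}

\begin{proof}
First take $s=0$ and $t>0$ small. Let $d(i)$ be the distance from $i$ to $J=\{j:z_j(0)\ne0\}$. Integrating \eqref{lin} shows, by induction on $r$, that $z_i(t)=O(t^r)$ whenever $d(i)\ge r$. A second induction gives $z_i(t)=(c_i+o(1))t^{d(i)}$, where $c_i=z_i(0)$ for $i\in J$, and
\[
d(i)\,c_i=\sum_{|j-i|=1,\ d(j)=d(i)-1}a_{ij}(0)\,c_j\qquad\text{for }i\notin J.
\]
Hence $z_i(t)$ has the sign of the nearest nonzero coordinate of $z(0)$, unless $i$ is midway between two nearest ones of opposite signs. Such a gap contains exactly one sign change, whatever sign is put at its midpoint. Thus $\sigma^+(z(t))=\sigma^-(z(0))$.

Next let $S=\operatorname{diag}(1,-1,1,\dots)$. The function $Sz(-t)$ also solves a system of the form \eqref{lin}, and $\sigma^\pm(Sx)=n-1-\sigma^\mp(x)$. So the first part gives $\sigma^+(z(0))=\sigma^-(z(s))$ for small $s<0$.

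Any point of $I$ can play the role of $0$. By compactness, any $[s,t]\subset I$ therefore has a finite partition such that the asserted inequality holds for consecutive points. Since $\sigma^-\le\sigma^+$, these inequalities combine.
\end{proof}

It follows that $z(t)\in\Lambda$ for all but at most $n-1$ values of $t$, and that $\sigma(z(t))$ is nonincreasing and drops strictly across each exceptional value. If $I$ extends to $\pm\infty$, we denote the eventual value of $\sigma(z(t))$ there by $\sigma_{\pm\infty}(z)$. We write $\sigma(z)\equiv m$ if $z(t)\in\Lambda$ and $\sigma(z(t))=m$ for every $t\in\RR$.

\begin{lemma}\label{limit}
Let $A$ be bounded and uniformly continuous on an interval $I$ extending to $\pm\infty$, and let $z$ be a nontrivial solution of \eqref{lin}.
\begin{itemize}
\item[\rm(i)] Every sequence $t_k\to\pm\infty$ has a subsequence along which
\[
A(t_k+\cdot)\to A_*,\qquad z(t_k+\cdot)/|z(t_k)|\to w
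\]
locally uniformly on $\RR$. Here $\dot w=A_*(t)w$ and $\sigma(w)\equiv\sigma_{\pm\infty}(z)$.
\item[\rm(ii)] If $\tilde z$ is a solution with $|\tilde z(t)-z(t)|=o(|z(t)|)$ as $t\to\pm\infty$, then $\sigma_{\pm\infty}(\tilde z)=\sigma_{\pm\infty}(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
The limits exist by the Arzel\`a--Ascoli theorem and continuous dependence. Moreover $|w(0)|=1$, and $A_*$ is again as in \eqref{lin}. Whenever $w(t)\in\Lambda$, local constancy of $\sigma$ gives $\sigma(w(t))=\sigma_{\pm\infty}(z)$. So $\sigma(w(t))$ never drops, and $w$ never leaves $\Lambda$. This proves (i). In (ii), $\tilde z(t_k)/|z(t_k)|$ tends to the same point $w(0)\in\Lambda$.
\end{proof}

\section{Floquet Bundles and Exponential Separation}\label{s3}

Let $y\cdot t$ be a flow on a compact metric space $Y$. Let $B=(b_{ij})$ be a continuous function on $Y$ whose values are tridiagonal matrices with $b_{ij}>0$ for $|i-j|=1$. Denote by $\Phi(t,y)$ the principal matrix solution of $\dot z=B(y\cdot t)z$. A single system \eqref{lin} with bounded, uniformly continuous coefficients is covered by taking for $Y$ the hull of $A$. For $0\le l\le m\le n-1$, put
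\[
W_{l,m}(y)=\{\xi\in\RR^n:\ l\le\sigma(\Phi(t,y)\xi)\le m\ \text{ whenever }\Phi(t,y)\xi\in\Lambda\}.
\]
These sets contain $0$ and satisfy $\Phi(t,y)W_{l,m}(y)=W_{l,m}(y\cdot t)$.

\begin{theorem}[\cite{FGW}]\label{floquet}
There is a basis $\xi^0(y),\dots,\xi^{n-1}(y)$ of $\RR^n$, depending continuously on $y$, such that $W_{l,m}(y)=\spn\{\xi^l(y),\dots,\xi^m(y)\}$. Moreover, there are $K,\nu>0$ such that
\[
|\Phi(t,y)\eta|\le Ke^{-\nu t}|\Phi(t,y)\xi|,\qquad t\ge0,
\]
for all $y\in Y$, $0\le m\le n-2$, and unit vectors $\xi\in W_{0,m}(y)$, $\eta\in W_{m+1,n-1}(y)$.
\end{theorem}

\begin{proof}
Let $F$ be the set of tuples $(y,\xi^0,\dots,\xi^{n-1})$ with $|\xi^k|=1$ and $\xi^k_1\ge0$ for which the solutions $w^k(t)=\Phi(t,y)\xi^k$ satisfy
\begin{equation}\label{frame}
\sigma^+(z(t))\ge l,\quad\sigma^-(z(t))\le m\qquad\text{for all }l\le m,\ z\in\spn\{w^l,\dots,w^m\}
\end{equation}
and all $t\in\RR$. By \eqref{semi}, $F$ is compact. If $z\ne0$, then \eqref{frame} at the times $t\pm1$ and Lemma \ref{sign} give
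\begin{equation}\label{frame2}
l\le\sigma^-(z(t))\le\sigma^+(z(t))\le m .
\end{equation}
Thus $\sigma(w^k)\equiv k$, the coordinate $w^k_1$ is always positive, and $w^k$ is not a combination of $w^0,\dots,w^{k-1}$. So the $\xi^k$ form a basis. Also, $F$ is invariant under the flow that sends $y$ to $y\cdot t$ and $\xi^k$ to $w^k(t)/|w^k(t)|$.

\emph{Step 1: $F$ has a point over every $y$.} For $T>0$, choose a solution $w^k$ with $|w^k(0)|=1$ and $w^k_1(0)\ge0$ that satisfies the $n-1$ homogeneous linear conditions
\[
w^k_i(T)=0\quad(i\le k),\qquad w^k_i(-T)=0\quad(i\ge k+2).
\]
A combination $z$ of $w^l,\dots,w^m$ has $z_i(T)=0$ for $i\le l$ and $z_i(-T)=0$ for $i\ge m+2$. Hence $\sigma^+(z(T))\ge l$ and $\sigma^-(z(-T))\le m$. By Lemma \ref{sign}, \eqref{frame} holds for $|t|<T$; it is trivial for $z=0$. Now let $T\to\infty$ along a sequence for which the vectors $w^k(0)$ converge, and use \eqref{semi}.

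\emph{Step 2: a uniform gap.} On $F$ we have $\xi^k_1\xi^{k+1}_2\ne\xi^k_2\xi^{k+1}_1$. Otherwise some nonzero combination of $\xi^k$ and $\xi^{k+1}$ would begin with two zeros, so it would have $\sigma^+-\sigma^-\ge2$, contrary to \eqref{frame2}. The ratio $r=w^{k+1}_1/w^k_1$ satisfies
\[
\frac{\dot r}{r}=b_{12}(y\cdot t)\Big(\frac{w^{k+1}_2}{w^{k+1}_1}-\frac{w^k_2}{w^k_1}\Big).
\]
As $F$ is compact and invariant, there are $\nu,\kappa>0$, independent of the point of $F$, with $|\dot r/r|\ge\nu$ and $\kappa|w^k|\le w^k_1\le|w^k|$ at all times. If $\dot r/r\ge\nu$, then Lemma \ref{limit}(ii) gives
\[
\sigma_{-\infty}(w^k+w^{k+1})=k<k+1=\sigma_{+\infty}(w^k+w^{k+1}),
\]
which is impossible. So $\dot r/r\le-\nu$. Consequently $|w^k|=o(|w^{k+1}|)$ as $t\to-\infty$, and
\begin{equation}\label{gap}
|w^{k+1}(t)|\le\kappa^{-2}e^{-\nu t}|w^k(t)|,\qquad t\ge0 .
\end{equation}

\emph{Step 3: conclusion.} If $z=\sum_{k=l}^mc_kw^k$ with $c_lc_m\ne0$, then Step 2 and Lemma \ref{limit}(ii) give $\sigma_{+\infty}(z)=l$ and $\sigma_{-\infty}(z)=m$. Hence $W_{l,m}(y)=\spn\{\xi^l,\dots,\xi^m\}$. In particular $y$ determines each $\xi^k$. So $F$ is a compact graph over $Y$, and $\xi^k$ is continuous in $y$. By compactness and invariance again, $|\sum c_kw^k(t)|$ is comparable to $\sum|c_k||w^k(t)|$, uniformly in $y$, $t$ and the $c_k$. Together with \eqref{gap}, this gives a uniform $C$ such that
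\[
|\Phi(t,y)\xi|\ge C^{-1}|w^m(t)|,\qquad|\Phi(t,y)\eta|\le C|w^{m+1}(t)|,\qquad t\ge0,
\]
for $\xi,\eta$ as in the statement. One more use of \eqref{gap} finishes the proof.
\end{proof}

\section{Hyperbolic Limit Sets of Nonlinear Systems}\label{s4}

The hull $H(f)$ is the closure of the time translates of $f$ in the compact-open topology. We assume that $f$ is \emph{time-recurrent}, meaning that the flow $g\cdot t=g(t+\cdot,\cdot)$ on $H(f)$ is minimal. Uniformly almost periodic and uniformly almost automorphic $f$ have this property. By the Arzel\`a--Ascoli theorem, $H(f)$ is compact, each $g\in H(f)$ is $C^1$-admissible and satisfies \eqref{coop}, and $B(x,g)=D_xg(0,x)$ is continuous on $\RR^n\times H(f)$.

Let $x(t,x_0,g)$ be the solution of $\dot x=g(t,x)$ with value $x_0$ at $t=0$. For $y=(x_0,g)$, write $y\cdot t=(x(t,x_0,g),g\cdot t)$. The variational equation along this orbit is
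\begin{equation}\label{var}
\dot w=B(y\cdot t)w,
\end{equation}
and $\Phi(t,y)$ denotes its principal matrix solution.

\begin{definition}
A nonempty compact invariant set $Y\subset\RR^n\times H(f)$ is a \emph{$1$-cover} of $H(f)$ if it has exactly one point over each $g\in H(f)$. It is \emph{hyperbolic} if there are a continuous $\Phi$-invariant splitting $\RR^n=V^s(y)\oplus V^u(y)$, $y\in Y$, and constants $K,\gamma>0$ such that
\begin{equation}\label{ed}
|\Phi(t,y)\xi|\le Ke^{-\gamma|t|}|\xi|\qquad\text{if $\xi\in V^s(y)$, $t\ge0$, or $\xi\in V^u(y)$, $t\le0$}.
\end{equation}
\end{definition}

By invariance, nonzero stable solutions grow without bound as $t\to-\infty$, and nonzero unstable ones as $t\to+\infty$. Here is the main theorem.

\begin{theorem}\label{main}
Every hyperbolic $\omega$-limit set is a $1$-cover of $H(f)$. More generally, suppose that $\omega(x_0,g_0)$ is compact and contains a hyperbolic minimal set $E$. Then $E$ is a $1$-cover of $H(f)$ and $\omega(x_0,g_0)=E$. Moreover, $x(t,x_0,g_0)$ converges exponentially to the solution in $E$ over $g_0$.
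\end{theorem}

\begin{remark}
The first sentence is \cite[Theorem 4.5]{FGW}, and the case $n=2$ is \cite[Corollary 4.6]{FGW}. The definition of hyperbolicity there also requires $V^u(y)\ne\{0\}$, which we do not need.
\end{remark}

In preparation, let $u\ne v$ be solutions of the same equation $\dot x=g(t,x)$, both bounded on an interval $I$. Their difference $z=u-v$ never vanishes, and it solves \eqref{lin} with
\begin{equation}\label{diff}
A(t)=\int_0^1D_xg\big(t,v(t)+\theta z(t)\big)\,d\theta .
\end{equation}
Since $\dot u$ and $\dot v$ are bounded, $A$ is bounded and uniformly continuous on $I$. So Section \ref{s2} applies to $z$.

Our first lemma does not involve hyperbolicity.

\begin{lemma}\label{prox}
Let $u,v$ solve $\dot x=g(t,x)$. If $u$ is bounded on $[0,\infty)$ and $(v(0),g)\in\omega(u(0),g)$, then $\liminf_{t\to+\infty}|u(t)-v(t)|=0$. The same holds as $t\to-\infty$, with $(-\infty,0]$ and the $\alpha$-limit set.
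\end{lemma}

\begin{proof}
We may assume $z=u-v\ne0$. By Lemma \ref{sign} and \eqref{first}, $z_1(t)$ has a constant sign for large $t$. Suppose it is negative, and choose $t_k\to+\infty$ with
\[
u_1(t_k)\to M:=\limsup_{t\to+\infty}u_1(t).
\]
The orbit of $(v(0),g)$ lies in $\omega(u(0),g)$, so $v_1\le M$. Thus $u_1(t_k)<v_1(t_k)\le M$ for large $k$, and $z_1(t_k)\to0$. If the sign is positive, the lower limit of $u_1$ gives the same conclusion.

By Lemma \ref{limit}(i) and \eqref{first}, $z_1(t_k)/|z(t_k)|$ has a nonzero limit along a subsequence. Hence $z(t_k)\to0$ along it. The proof for $t\to-\infty$ is identical.
\end{proof}

The next lemma contains all the linear theory we need.

\begin{lemma}\label{order}
Let $E$ be a hyperbolic minimal set. Let $w$ and $\tilde w$ solve \eqref{var} over $y\in E$ and $\tilde y\in E$ respectively, with $\sigma(w)\equiv m$ and $\sigma(\tilde w)\equiv\tilde m$. If $w(0)\notin V^u(y)$ and $\tilde w(0)\notin V^s(\tilde y)$, then $m>\tilde m$.
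\end{lemma}

\begin{proof}
Fix $y_*\in E$. By minimality, $y\cdot t_k\to y_*$ for some $t_k\to-\infty$. The norm of the stable component of $w(t_k)$ tends to infinity, while the unstable component tends to zero. So Lemma \ref{limit}(i) yields a solution $p$ over $y_*$ with
\[
p(0)\in V^s(y_*),\qquad\sigma(p)\equiv m .
\]
In the same way, letting $t_k\to+\infty$, we obtain from $\tilde w$ a solution $q$ over $y_*$ with
\[
q(0)\in V^u(y_*),\qquad\sigma(q)\equiv\tilde m .
\]
By \eqref{first}, we may scale $q$ so that $q_1(0)=p_1(0)$. The nontrivial solution $p-q$ is then outside $\Lambda$ at $t=0$, so its number of sign changes drops there. But $p$ dominates $q$ as $t\to-\infty$, and $q$ dominates $p$ as $t\to+\infty$. By Lemma \ref{limit}(ii),
\[
m=\sigma_{-\infty}(p-q)>\sigma_{+\infty}(p-q)=\tilde m .\qedhere
\]
\end{proof}

\begin{proposition}\label{contract}
Let $E$ be a hyperbolic minimal set, and let $I$ be $[0,\infty)$ or $\RR$. Let $u\ne v$ solve $\dot x=g(t,x)$, with $(v(0),g)\in E$ and $u$ bounded on $I$. If $z=u-v$ satisfies $\liminf_{t\to+\infty}|z(t)|=0$, then there are $T,\delta>0$ such that
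\begin{equation}\label{half}
|z(t+T)|\le\tfrac12|z(t)|\qquad\text{for every $t\in I$ with $|z(t)|\le\delta$}.
\end{equation}
\end{proposition}

\begin{proof}
Consider any sequence $t_k\in I$ with $z(t_k)\to0$. Since $z$ never vanishes, a subsequence tends to $+\infty$ or to $-\infty$. Passing to a further subsequence, we have $(v(t_k),g\cdot t_k)\to y\in E$, and Lemma \ref{limit}(i) gives a limit $w$ of $z(t_k+\cdot)/|z(t_k)|$. In particular $z(t_k+\cdot)\to0$ locally uniformly, so \eqref{diff} shows that $A_*(t)=B(y\cdot t)$. Thus $w$ solves \eqref{var} over $y$, with $|w(0)|=1$ and $\sigma(w)\equiv\sigma_{\pm\infty}(z)$. We apply this construction twice.

First let $t_k$ be a minimum point of $|z|$ on $[0,k]$. By hypothesis $z(t_k)\to0$, so $t_k\to+\infty$. The resulting solution $w$ has $|w(t)|\ge1$ for all $t\le0$. Hence
\[
w(0)\notin V^u(y),\qquad\sigma(w)\equiv m:=\sigma_{+\infty}(z).
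\]

Now fix $T>0$ with $Ke^{-\gamma T}<\frac12$, and suppose that \eqref{half} fails for every $\delta$. Then there is a second sequence in $I$ with $z(t_k)\to0$ and $|z(t_k+T)|>\frac12|z(t_k)|$. It produces a solution $\tilde w$ over some $\tilde y\in E$ with $|\tilde w(0)|=1$ and $|\tilde w(T)|\ge\frac12$. By \eqref{ed} and the monotonicity of $\sigma(z(t))$,
\[
\tilde w(0)\notin V^s(\tilde y),\qquad\sigma(\tilde w)\equiv\sigma_{\pm\infty}(z)\ge m .
\]
This contradicts Lemma \ref{order}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A hyperbolic $\omega$-limit set contains a minimal set, which inherits \eqref{ed}. So it suffices to prove the general statement. As $H(f)$ is minimal, $E$ has at least one point over each $g\in H(f)$.

Suppose that $(u(0),g)$ and $(v(0),g)$ are distinct points of $E$, and let $z=u-v$ be the difference of the corresponding solutions. The set $E$ is both the $\alpha$- and the $\omega$-limit set of $(u(0),g)$. By Lemma \ref{prox}, $\liminf|z(t)|=0$ in both time directions. In particular \eqref{half} holds with $I=\RR$. For any $s<0$ with $|z(s)|\le\delta$, iteration gives $|z(s+jT)|\le|z(s)|$ for all integers $j\ge0$. One of the times $s+jT$ lies in $[0,T]$, so
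\[
0<\min_{[0,T]}|z|\le|z(s)| .
\]
This is impossible, because $|z(s)|$ can be made arbitrarily small. Hence $E$ is a $1$-cover.

Finally, let $u(t)=x(t,x_0,g_0)$, and let $v$ be the solution with $(v(0),g_0)\in E$. The solution $u$ is bounded on $[0,\infty)$. Otherwise it would cross a fixed sphere enclosing the $x$-projection of $\omega(x_0,g_0)$ at arbitrarily large times, producing a limit point on that sphere. If $u\ne v$, then Lemma \ref{prox} and Proposition \ref{contract} apply to $z=u-v$ on $[0,\infty)$. They give $s\ge0$ with $|z(s+jT)|\le2^{-j}\delta$ for all $j\ge0$. Since $A$ is bounded, Gronwall's inequality shows that $z(t)\to0$ exponentially. Therefore $\omega(x_0,g_0)=\omega(v(0),g_0)=E$.
\end{proof}

\end{document}
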